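\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{conv}[lemma]{Convention}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\st}{{}^*}
\newcommand{\om}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\proj}{proj}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}

\title[Unique asymptotic cones]{Coxeter groups and free-by-cyclic groups have unique asymptotic cones}
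\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that all asymptotic cones of a finitely generated Coxeter group, with its standard word metric, are isometric, and that all asymptotic cones of a free-by-cyclic group are bilipschitz equivalent. The second result comes from a combination theorem for acylindrical splittings over abelian subgroups, which also applies to irreducible high dimensional graph manifolds. Both the scaling factor and the ultrafilter may vary, and the Continuum Hypothesis is not used.
\end{abstract}

\section*{Introduction}

An asymptotic cone of a finitely generated group is a limit of rescaled copies of its Cayley graph. Its construction involves an ultrafilter and a scaling factor, and Gromov asked whether the outcome depends on them \cite{Gr}. In general it does \cite{TV}, even for finitely presented groups \cite{OlS}. For uniform lattices in $SL_3(\R)$, uniqueness of the cone up to homeomorphism is equivalent to the Continuum Hypothesis \cite{KSTT}. The problem is therefore to decide which of the groups occurring in geometry have a unique cone.

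Uniqueness up to isometry is known for nilpotent groups \cite{Pa} and for hyperbolic groups \cite{DP}. Sisto \cite{Si1} and Osin--Sapir \cite{OS} proved that the bilipschitz type of a cone of a relatively hyperbolic group is determined by the cones of the peripheral subgroups, and Sisto went on to treat $3$-manifold groups \cite{Si2}. The most general result that we know of is due to Casals-Ruiz, Hagen and Kazachkov \cite{CHK}. It gives uniqueness up to bilipschitz equivalence for hierarchically hyperbolic groups satisfying additional algebraic conditions, among them mapping class groups and compact special groups.

Here we settle the problem for Coxeter groups and for free-by-cyclic groups.

\subsection*{Main results}

In the following statements the cones are taken with respect to arbitrary non-principal ultrafilters on $\N$ and arbitrary scaling factors.

\begin{thm}\label{cox:thm}
Let $(W,S)$ be a Coxeter system with $S$ finite, and give $W$ the word metric of $S$. Then all asymptotic cones of $W$ are isometric.
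\end{thm}

If $W$ has no irreducible affine parabolic subgroup of rank at least $3$, then it is virtually compact special \cite{CMu,HW}, and the bilipschitz version of Theorem~\ref{cox:thm} follows from \cite{CHK}. Cashen, Chu and Tao have recently shown that every Coxeter group is virtually hierarchically hyperbolic \cite{CCT}. We have not checked whether their structures satisfy the additional conditions of \cite{CHK}. That route would give bilipschitz maps rather than isometries, and our proof uses neither paper.

\begin{thm}\label{fbc:thm}
Let $G=F\rtimes\Z$, where $F$ is a finitely generated free group. Then all asymptotic cones of $G$ are bilipschitz equivalent.
\end{thm}

Many free-by-cyclic groups have no coarse median \cite{MP,BGGH}, so hierarchical hyperbolicity cannot be used here. We deduce Theorem~\ref{fbc:thm} from a combination theorem.

\begin{thm}\label{comb:thm}
Consider the smallest class of torsion-free groups that contains the trivial group and contains $G$ in each of the following cases.
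\begin{enumerate}
\item $G=H\times\Z$, with $H$ in the class.
\item $G$ has a finite index subgroup in the class.
\item $G$ is hyperbolic relative to finitely many (possibly zero) subgroups in the class.
\item $G$ is the fundamental group of a finite acylindrical graph of groups whose vertex groups are in the class, and whose edge groups are finitely generated, abelian and undistorted in $G$.
\end{enumerate}
Each group in this class has a unique asymptotic cone up to bilipschitz equivalence.
\end{thm}

The new operation is (4). Since it can be iterated and mixed with the others, the theorem also gives the following.

\begin{cor}\label{graph:cor}
The fundamental group of an irreducible high dimensional graph manifold, in the sense of \cite{FLS}, has a unique asymptotic cone up to bilipschitz equivalence.
\end{cor}

Let us describe the proofs. A cone is the quotient of a subgroup $G_\om$ of an ultrapower of $G$. The pieces that we use come from cosets of subgroups of $G_\om$, which in general are not ultrapowers of subgroups of $G$. Theorem~\ref{ext:thm} says that any bilipschitz maps between model pieces extend to a map of cones that is a translate of one of them on \emph{every} piece. No homogeneity of the pieces is needed, and the conclusion is precise enough to be used inductively. For a splitting, the model piece is a tree of cones of vertex groups. For a Coxeter group $W$, we build $W_\om$ from $W$ by adjoining the cones of the parabolic subgroups one type at a time. The key observation is that each step is an amalgamated product, even when $W$ itself does not split.

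The proof of Theorem~\ref{ext:thm} follows the strategy of \cite{Si1,OS}: realize geodesics by saturation, then extend partial maps transfinitely. Pieces defined by having finite distance in an auxiliary graph appear in \cite{BKMM} for mapping class groups and in \cite{Si2} for graph manifolds.

\section{Nonstandard extensions and asymptotic cones}

We use nonstandard language as in \cite{Si1}; see \cite{Go} for background. Given a non-principal ultrafilter $\mathcal U$ on $\N$, we write $\st X$ for the ultrapower of $X$. Its \emph{internal} subsets are the ultraproducts of subsets of $X$. Besides the transfer principle we need two facts.
\begin{itemize}
\item (Saturation) Countably many internal conditions on countably many unknowns have a common solution if any finitely many of them do.
\item If $X$ is countable, every infinite internal subset of $\st X$ has cardinality $\cc=2^{\aleph_0}$.
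\end{itemize}

\begin{defn}
A \emph{scale} is a pair $\om=(\mathcal U,\nu)$ with $\nu\in\st\R$ positive and infinite. For a finitely generated group $G$ with word length $|\cdot|$, set
$$G_\om=\{g\in\st G:|g|\in O(\nu)\},\qquad G^0_\om=\{g\in\st G:|g|\in o(\nu)\},$$
and let $\|g\|$ be the standard part of $|g|/\nu$. The \emph{asymptotic cone} $C(G,\om)$ is $G_\om/G_\om^0$. We write $[g]$ for the class of $g$, and $d([g],[h])=\|g^{-1}h\|$.
\end{defn}

The cone is complete and geodesic, and $G_\om$ acts on it transitively by isometries. Right multiplication by an element of $G$ does not change $[g]$. If a path from $[g]$ to $[h]$ avoids a point $z$, then so does a path induced by an internal path from $g$ to $h$ of length $O(\nu)$: subdivide finely and use internal geodesics.

For $H\le G$ set $H_\om=\st H\cap G_\om$. If $H$ is undistorted this agrees with the intrinsic definition, and $[H_\om]$ is a closed bilipschitz copy of $C(H,\om)$.

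\begin{conv}
Cosets are left cosets. Indices and numbers of factors are standard unless we say otherwise. When two scales $\om,\om'$ are in use, a prime marks objects defined at $\om'$.
\end{conv}

\section{Tree-graded spaces}

A complete geodesic space $X$ is \emph{tree-graded} with respect to a covering family of closed geodesic subsets, the \emph{pieces}, if distinct pieces share at most one point and each simple geodesic triangle lies in a piece \cite{DS}. Our pieces will always have more than one point. A geodesic \emph{crosses} a piece if it meets it in more than one point. The following facts are in \cite[Section 2.1]{DS}.

\begin{lemma}\label{DS:lem}
\begin{enumerate}
\item Each piece $Q$ is convex and has a $1$-Lipschitz closest point projection $\pi_Q$, which maps every other piece to a point. Every path from $y$ to $Q$ contains $\pi_Q(y)$. If $\pi_Q(y)\ne\pi_Q(z)$, every path from $y$ to $z$ contains both projections.
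\item Every simple loop lies in a piece.
\item A point of a geodesic $\gamma$ that is in no piece crossed by $\gamma$ lies on every path joining the endpoints of $\gamma$.
\item An arc that meets each piece in at most one point is a geodesic.
\end{enumerate}
\end{lemma}

In particular, a geodesic crosses $Q$ exactly when its endpoints have distinct projections, and it then meets $Q$ in the segment between them.

Fix $x\in X$. For a piece $Q\ni x$, let $B_Q=\{y:\pi_Q(y)\ne x\}$. A geodesic issuing from $x$ ends in $B_Q$ if and only if it \emph{starts in $Q$}, that is, has a non-trivial initial segment in $Q$. By Lemma~\ref{DS:lem}(1), the sets $B_Q$ are pairwise disjoint unions of components of $X\setminus\{x\}$.

\begin{defn}
The \emph{branches} at $x$ are the sets $B_Q$ and the remaining components of $X\setminus\{x\}$.
\end{defn}

Branches are open, and $d(y,z)=d(y,x)+d(x,z)$ if $y,z$ are in different branches. A piece meets one branch at $x$, and a geodesic meets at most two.

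\begin{lemma}\label{branch:lem}
Two geodesics issuing from $x$ and meeting only at $x$ lie in the same branch if and only if they start in a common piece.
\end{lemma}

\begin{proof}
If they lie in the same component of $X\setminus\{x\}$, joining them outside $x$ produces a simple loop that contains initial segments of both. Now use Lemma~\ref{DS:lem}(2). The rest is the definition of $B_Q$.
\end{proof}

\begin{defn}
A non-empty path-connected set $D\subseteq X$ is \emph{full} if $\pi_Q$ is constant on $D$ for every piece $Q\not\subseteq D$. Equivalently, $D$ contains every piece that it meets twice. The \emph{hull} of a geodesic is its union with the pieces it crosses.
\end{defn}

Hulls are full, and so are increasing unions of full sets and unions of two intersecting full sets. A piece contained in such a union is contained in one of the terms.

\begin{lemma}\label{full:lem}
Let $D$ be full.
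\begin{enumerate}
\item $\overline D$ is convex and full, and contains the same pieces as $D$.
\item If $D$ is closed and a geodesic $\gamma$ meets $D$ only in its initial point $x$, then the branch at $x$ containing $\gamma$ is disjoint from $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Q\not\subseteq D$, then $\pi_Q$ is constant on $\overline D$ by continuity. So a geodesic between points of $\overline D$ only crosses pieces contained in $D$. Its endpoints are joined by paths that lie in $D$ except for two arbitrarily short segments. By Lemma~\ref{DS:lem}(3), its remaining interior points are in $D$ as well.

(2) Otherwise $\gamma$ is in the same branch as a geodesic contained in $D$. By Lemma~\ref{branch:lem} the two start in a common piece. This piece is contained in $D$, a contradiction.
\end{proof}

\section{Extending maps from pieces}

\begin{defn}\label{grading:defn}
A \emph{grading} of $G_\om$ is a non-empty finite list of proper subgroups $\Gamma_1,\dots,\Gamma_m$, each a countable union of internal sets, with the following properties. Let $P_i$ be the closure of $[\Gamma_i]$.
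\begin{itemize}
\item Each $P_i$ has more than one point, and $C(G,\om)$ is tree-graded with respect to the translates $gP_i$, $g\in G_\om$.
\item $gP_i$ and $hP_j$ share at most one point unless $i=j$ and $g\Gamma_i=h\Gamma_i$.
\end{itemize}
\end{defn}

\begin{thm}\label{ext:thm}
Let $(\Gamma_i)_{i\le m}$ and $(\Gamma'_i)_{i\le m}$ be gradings of $G_\om$ and $G'_{\om'}$, and let $f_i:P_i\to P'_i$ be $K$-bilipschitz homeomorphisms. Then there are a $K$-bilipschitz homeomorphism $f:C(G,\om)\to C(G',\om')$ and bijections $G_\om/\Gamma_i\to G'_{\om'}/\Gamma_i'$ such that corresponding cosets have representatives $g,g'$ with $f(gx)=g'f_i(x)$ for all $x\in P_i$.
\end{thm}

\subsection{Realizing geodesics}
Fix a grading of $G_\om$ and set $X=C(G,\om)$.

\begin{lemma}\label{stab:lem}
Each $a\in P_i$ is fixed by an element of $G_\om\setminus\Gamma_i$.
\end{lemma}

\begin{proof}
As $X$ is geodesic and the action is transitive, the elements that move $a$ by less than $1/n$ generate $G_\om$. So one of them is not in $\Gamma_i$. Now apply saturation.
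\end{proof}

\begin{defn}
An \emph{itinerary} consists of $\ell>0$, disjoint non-empty intervals $I_j=(p_j,q_j)\subseteq[0,\ell]$, indices $i(j)$, and points $a_j,b_j\in P_{i(j)}$ at distance $q_j-p_j$. A geodesic $\gamma:[0,\ell]\to X$ \emph{follows} it if there are $g_j\in G_\om$ with
$$g_ja_j=\gamma(p_j),\qquad g_jb_j=\gamma(q_j),\qquad \gamma\cap g_jP_{i(j)}=\gamma([p_j,q_j]),$$
and $\gamma$ crosses no other piece.
\end{defn}

Every non-trivial geodesic follows some itinerary. The converse holds too.

\begin{lemma}\label{real:lem}
Every itinerary is followed by a geodesic issuing from $[1]$.
\end{lemma}

\begin{proof}
Let $Z$ be a countable dense subset of $[0,\ell]\setminus\bigcup I_j$ containing $0,\ell$ and all $p_j,q_j$. Call a pair $t<u$ in $Z$ \emph{separated} if $(t,u)$ is not one of the $I_j$. For such a pair choose $\lambda_{t,u}\in(0,u-t)$ bounding the lengths of the $I_j\subseteq(t,u)$, and set $\delta_{t,u}=(u-t-\lambda_{t,u})/3$. We look for elements $x_t$ ($t\in Z$) and $g_j$ such that:
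\begin{enumerate}
\item $x_0=1$, $d([x_t],[x_u])=|t-u|$, $g_ja_j=[x_{p_j}]$ and $g_jb_j=[x_{q_j}]$;
\item for separated $t<u$, there are no $y,y'\in\st G$ with $y^{-1}y'\in\bigcup_i\Gamma_i$, $d(y,x_t)\le\delta_{t,u}\nu$ and $d(y',x_u)\le\delta_{t,u}\nu$.
\end{enumerate}
These amount to countably many internal conditions.

Consider finitely many of them. Keep the intervals $I_j$ that occur, and subdivide the rest of $[0,\ell]$ into intervals shorter than all the $\lambda_{t,u}$ that occur and than the diameter of $P_1$. Build a path $\gamma$ from $[1]$, one interval at a time. On $I_j$ use a translate of a geodesic from $a_j$ to $b_j$, and on each short interval use a translate of a geodesic in $P_1$. By Lemma~\ref{stab:lem} we can arrange that consecutive segments lie in distinct pieces. At each junction the path built so far and the new segment are in different branches, so $\gamma$ is a geodesic. It crosses only the pieces used, each along a single one of the segments.

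Let $x_t$ represent $\gamma(t)$. If $y,y'$ violated (2), some piece would be within $\delta_{t,u}$ of both $\gamma(t)$ and $\gamma(u)$. It would meet $\gamma([t,u])$ in a segment of length at least $u-t-2\delta_{t,u}>\lambda_{t,u}$, which is impossible. So the finitely many conditions hold.

By saturation, (1) and (2) have a solution. Extend $t\mapsto[x_t]$ by continuity, and fill in each $I_j$ by a geodesic in $g_jP_{i(j)}$. This gives a geodesic $\gamma$. Suppose that a piece $Q$ meets it in $\gamma([p,q])$ with $p<q$. If $(p,q)$ meets $I_j$, then $Q=g_jP_{i(j)}$ and $I_j\subseteq(p,q)$. So if $(p,q)$ were not one of the $I_j$, the interval $[p,q]$ would contain a separated pair, contrary to (2).
\end{proof}

\begin{lemma}\label{many:lem}
Let $\gamma$ be a non-trivial geodesic issuing from $[1]$. Then $\cc$ of its translates under $G^0_\om$ lie in pairwise distinct branches at $[1]$.
\end{lemma}

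\begin{proof}
Let $\ell$ be the length of $\gamma$ and $y$ its endpoint. If $\gamma$ starts in a piece, call it $Q$; otherwise ignore the conditions involving $Q$. By Lemma~\ref{stab:lem} there is $k\in G^0_\om$ such that $\gamma$ does not start in $R=kP_1$. Then $\pi_R(y)=\pi_R(Q)=[1]$.

The orbit of $[1]$ under $k\Gamma_1k^{-1}$ is dense in $R$. So, for each $n$, this group contains $n$ elements that move $[1]$ to distinct points at distance less than $1/n$ from $[1]$. If $h,h'$ are two of them, projecting to $R$ shows that
$$d(hy,h'y)\ge 2\ell,\qquad hQ\ne h'Q.$$
Each of these statements is a countable conjunction of internal ones. By saturation, there is an infinite internal set $H\subseteq G^0_\om$ in which any two distinct elements satisfy both. The geodesics $h\gamma$, $h\in H$, pairwise meet only at $[1]$ and do not start in a common piece. Lemma~\ref{branch:lem} finishes the proof.
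\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext:thm}]
Set $X=C(G,\om)$ and $X'=C(G',\om')$. A \emph{partial map} is a $K$-bilipschitz bijection $f:D\to D'$ between full sets that matches their pieces bijectively, and has the form $g'f_ig^{-1}$ on each of them. By completeness and Lemma~\ref{full:lem}(1), a partial map extends to a partial map $\overline D\to\overline{D'}$.

\step{Step 1. Adding a point.}
Suppose that $D,D'$ are closed, that $y\notin D$, and that $D'$ meets fewer than $\cc$ branches at each point. Take a geodesic $\gamma:[0,\ell]\to X$ ending at $y$ that meets $D$ only at $x=\gamma(0)$. It follows an itinerary $(I_j,i(j),a_j,b_j)$, with elements $g_j$.

Set $a_j'=f_{i(j)}(a_j)$ and $b_j'=f_{i(j)}(b_j)$. Let $\sigma(t)=\int_0^t\rho$, where $\rho=d(a_j',b_j')/d(a_j,b_j)$ on $I_j$ and $\rho=1$ elsewhere. Then $\sigma$ is $K$-bilipschitz, and $(\sigma(I_j),i(j),a'_j,b'_j)$ is an itinerary for $X'$. By Lemmas~\ref{real:lem} and~\ref{many:lem} it is followed by a geodesic $\gamma'$, with elements $g_j'$, that issues from $f(x)$ into a branch disjoint from $D'$.

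Let $Y,Y'$ be the hulls of $\gamma,\gamma'$. Map $Y$ to $Y'$ by $g'_jf_{i(j)}g_j^{-1}$ on the $j$-th piece, and by $\gamma(t)\mapsto\gamma'(\sigma(t))$ for $t\notin\bigcup I_j$. Consider two points of $Y$ that are not in a common piece. By Lemma~\ref{DS:lem}(1), their distance is the sum of at most two distances inside pieces and one distance $d(\gamma(t),\gamma(u))$ with $t,u\notin\bigcup I_j$. The same decomposition holds for their images, so the map is $K$-bilipschitz.

The set $Y\setminus\{x\}$ lies in one branch at $x$, which misses $D$ by Lemma~\ref{full:lem}(2). Hence distances from $D$ to $Y$ add up through $x$, and likewise in $X'$. We obtain a partial map $D\cup Y\to D'\cup Y'$.

\step{Step 2. Back and forth.}
Enumerate $X$ and $X'$ in order type $\cc$ and start from $[1]\mapsto[1]$. At stage $\alpha<\cc$, add the $\alpha$-th point of $X$ to the domain and then the $\alpha$-th point of $X'$ to the range. Take closures after each extension, and closures of unions at limit stages. At any stage the domain and the range are closures of unions of at most $|\alpha|+\aleph_0$ hulls. A hull meets countably many branches at any point, and branches are open, so Step 1 always applies. The union of these maps is a partial map from $X$ onto $X'$, as required.
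\end{proof}

\subsection{A criterion for being tree-graded}

\begin{lemma}\label{crit:lem}
Let $\Gamma\le G_\om$, and let $P$ be the closure of $[\Gamma]$. Suppose that $P$ is not a point and that:
\begin{itemize}
\item[(G1)] for each $g\in G_\om\setminus\Gamma$, some $z\in P$ lies on every path from $[g\Gamma]$ to $[\Gamma]$;
\item[(G2)] two points that are in no common translate of $P$ are separated by a third point.
\end{itemize}
Then the two properties listed in Definition~\ref{grading:defn} hold for $\Gamma$.
\end{lemma}

\begin{proof}
In (G1), the point $z$ lies on every path from $gP$ to $P$, because a path avoiding $z$ can be prolonged slightly at both ends. Applying this to constant paths gives $gP\cap P\subseteq\{z\}$. If an arc with endpoints in $P$ contained a point $[g]\notin P$, both halves of the arc would contain $z$, which is impossible. So $P$ contains every arc between two of its points, and in particular it is geodesic. By (G2), two points of a simple loop lie in a translate of $P$, which then contains the whole loop.
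\end{proof}

\section{Coxeter groups}

\subsection{Walls and residues}
Let $(W,S)$ be a Coxeter system with $S$ finite; see \cite{AB,Da} for background. For $J\subseteq S$, the cosets of $W_J=\langle J\rangle$ are the \emph{$J$-residues}. We write $J^\perp$ for the set of elements of $S\setminus J$ commuting with $J$. Each residue $R$ has a $1$-Lipschitz closest point projection $\proj_R$.

Two walls \emph{cross} if all four intersections of their half-spaces are non-empty. Their reflections then generate a finite group. A \emph{chain} is a set of walls bounding nested half-spaces. For a set of walls $\calA$, we denote by $\Pc(\calA)$ the smallest parabolic subgroup containing their reflections. Finally, $V$ is the standard geometric representation and $B$ is its invariant bilinear form.

We need the following known facts.
\begin{itemize}
\item[(C1)] Any word can be turned into a reduced word for the same element by deleting letters. Reduced words for elements of $W_K$ only involve letters of $K$.
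\item[(C2)] Let $J$ be irreducible and non-spherical, $R$ a $J$-residue and $R'$ a $K$-residue. Then $\proj_R(R')$ is a residue whose type is a proper subset of $J$, unless $J\subseteq K$ and $R'$ meets the $(J\cup J^\perp)$-residue containing $R$. This combines the description of projections in \cite[Section 2.3]{AB} with \cite[Proposition 5.5]{De}; see also \cite[Section 3.1]{Kr}.
\item[(C3)] Sets of pairwise crossing walls have bounded size \cite{NR}.
\item[(C4)] (The Grid Lemma of Caprace--Przytycki, \cite[Lemma 2.8]{CM}.) There is $N$ with the following property. Let $\calA,\calB$ be finite chains of more than $2N+1$ walls, such that every wall of $\calA$ crosses every wall of $\calB$. Let $\calA^\circ$ be $\calA$ without its first $N$ and last $N$ walls. Then either $\Pc(\calA)=\Pc(\calB)$ is irreducible affine, or $\Pc(\calA^\circ)$ and $\Pc(\calB)$ generate their direct product.
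\item[(C5)] If $W$ is irreducible, every proper invariant subspace of $V$ lies in the radical of $B$, and so contains no root \cite[V.4.7]{Bo}.
\item[(C6)] If $W$ is irreducible and infinite, and $c$ is a word containing each letter of $S$ once, then all powers of $c$ are reduced \cite{Sp}.
\end{itemize}

\subsection{The irreducible case}
Suppose for now that $W$ is irreducible and infinite. Let $Q\le W_\om$ be generated by the groups $(W_K)_\om$ with $K\subsetneq S$. Call a geodesic of $W$ \emph{complete} if its label contains every letter of $S$. The reflections in the walls of a complete geodesic generate $W$. By (C5), their roots span $V$.

\begin{lemma}\label{few:lem}
If $W$ is not affine, there is $L$ such that at most $L$ walls cross all the walls of any given complete geodesic.
\end{lemma}

\begin{proof}
Finite subgroups of $W$ have bounded order, so $B$ takes finitely many values on pairs of roots with crossing walls. As the roots of the geodesic span $V$, a root whose wall crosses all its walls has boundedly many possible classes modulo the radical.

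It remains to see that distinct roots are distinct modulo the radical. Suppose that $\beta$ and $\beta+\delta$ are roots, with $\delta\ne0$ in the radical. Repeatedly reflecting one in the other shows that $\beta+n\delta$ is a root for all $n\ge0$. Hence the coordinates of $\delta$ are all non-negative or all non-positive. By the Perron--Frobenius theorem $B$ is then positive semidefinite and degenerate, so $W$ is affine.
\end{proof}

Consider an internal geodesic of length $O(\nu)$ that starts at $x_0\in W_\om$ and begins with consecutive complete segments $\sigma_1,\sigma_2,\dots$, where $\sigma_i$ ends at $x_i$. The rescaled lengths of the $\sigma_i$ are summable, so $z=\lim[x_i]$ exists. Say that $y\in W_\om$ is \emph{behind} if, for all large $i$, no wall of $\sigma_i$ separates $y$ from $x_0$. Say that $y$ is \emph{ahead} if, for all large $i$, every wall of $\sigma_i$ does.

\begin{lemma}\label{sides:lem}
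Suppose that $W$ is not affine.
\begin{enumerate}
\item Every $y\in W_\om$ is behind or ahead.
\item If $y$ is behind and $y'$ is ahead, every path from $[y]$ to $[y']$ contains $z$.
\item The elements of a coset of $Q$ are all behind or all ahead.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Colour a wall of the geodesic black if it separates $y$ from $x_0$, and white otherwise. A white wall crosses every later black wall, since the geodesic visits three of the four quadrants and $y$ lies in the fourth. Suppose that $y$ is neither behind nor ahead. Then both colours occur in infinitely many $\sigma_i$.

Two walls of a geodesic are either nested or crossing. By (C3) and Dilworth's theorem, the walls of our geodesic can be partitioned into finitely many monochromatic chains. Keep those chains that have walls in infinitely many $\sigma_i$. Both colours are represented among them, and they contain all the walls of $\sigma_i$ for large $i$.

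For such a chain $\calH$, consider the parabolic closure in $\st W$ of its walls in $\bigcup_{i\ge n}\sigma_i$. Ranks are bounded, so this is the closure of finitely many walls, and for large $n$ it is a group $P(\calH)$ independent of $n$. Thus $\calH$ contains arbitrarily late finite subchains $\calA$, of more than $2N+1$ walls, with $\Pc(\calA^\circ)=\Pc(\calA)=P(\calH)$. Apply (C4) to a subchain of a white chain $\calH$ and a later subchain of a black chain $\calH'$. We find that either $P(\calH)=P(\calH')$ is affine, or the roots of $P(\calH)$ are orthogonal to those of $P(\calH')$.

If the first alternative occurs for some pair, let $U$ be the span of the roots of that affine group. Every $P(\calH)$ then equals that group or has roots orthogonal to $U$. If it never occurs, let $U$ be the span of the roots of the groups $P(\calH)$ with $\calH$ white. In both cases $U$ is internal and invariant under all the $P(\calH)$. So it is invariant under the reflections in the walls of a late $\sigma_i$, hence under $\st W$. By (C5), $U=\st V$. In the first case this makes $W$ affine, and in the second it puts a root in the radical. Both are impossible.

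(2) For large $i$, the walls of $\sigma_i$ separate $\{y,x_{i-1}\}$ from $\{y',x_i\}$. A wall that separates $x_i$ from both $y$ and $y'$ is therefore either a wall of $\sigma_i$ or crosses all the walls of $\sigma_i$. Since the word metric counts separating walls, Lemma~\ref{few:lem} gives
$$d(y,x_i)+d(x_i,y')-d(y,y')\le2\,d(x_{i-1},x_i)+2L.$$
In the limit, $d([y],[y'])=d([y],z)+d(z,[y'])$. Together with (1), this shows that the points represented by elements behind and those represented by elements ahead partition $C(W,\om)\setminus\{z\}$ into two open sets.

(3) Suppose that $y$ is behind and $yp$ is ahead, with $p\in(W_K)_\om$ and $K\subsetneq S$. Then all walls of a late $\sigma_i$ separate $y$ from $yp$. Their reflections lie in $y\,\st W_Ky^{-1}$, although they generate $\st W$. This is a contradiction, and (3) follows from (1).
\end{proof}

\begin{prop}\label{coxgrad:prop}
If some proper subset of $S$ is non-spherical, then $Q$ is a grading of $W_\om$.
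\end{prop}

\begin{proof}
The hypothesis implies that $W$ is not affine and that the closure $P$ of $[Q]$ is not a point. The group $Q$ is a countable union of internal sets. Let $n\in O(\nu)$ be an infinite integer. By (C6), Lemma~\ref{sides:lem} applies to the geodesic $c^n$, with $1$ behind and $c^n$ ahead. So $c^n\notin Q$, and $Q$ is proper. We now check the conditions of Lemma~\ref{crit:lem}.

Let $g\notin Q$ and take an internal geodesic from $1$ to $g$. Repeatedly cut off its shortest complete initial segment. The label of such a segment is a word missing some letter, followed by one letter, so it lies in $Q$. Hence every $x_i$ is in $Q$, the remainder is always complete, and $z\in P$. As $1$ is behind and $g$ is ahead, Lemma~\ref{sides:lem} gives (G1).

For (G2), let $[g]\ne[h]$ and let $m$ be the midpoint of an internal geodesic from $g$ to $h$. If $[g]\notin mP$, apply the same construction to the half going from $m$ to $g$. Then $g$ is ahead and $h$ is behind. The point $z\in mP$ lies on that half, so it differs from $[g]$ and $[h]$, and it separates them. The case $[h]\notin mP$ is symmetric.
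\end{proof}

From now on an \emph{isometry} between subgroups of $W_\om$ and $W_{\om'}$ is a bijection preserving the pseudo-distance $\|g^{-1}h\|$.

\begin{cor}\label{coxext:cor}
Let $W$ be irreducible and infinite. Every isometry $\vartheta:Q\to Q'$ with $\vartheta(1)=1$ extends to an isometry $\varphi:W_\om\to W_{\om'}$ such that each coset of $Q$ has a representative $p$ with $\varphi(pq)=\varphi(p)\vartheta(q)$ for all $q\in Q$.
\end{cor}

\begin{proof}
In the situation of Proposition~\ref{coxgrad:prop}, apply Theorem~\ref{ext:thm} with $K=1$ to the map $P\to P'$ induced by $\vartheta$. For the resulting pairs of representatives $p,p'$, set $\varphi(pq)=p'\vartheta(q)$. This bijection induces the isometry $f$. Composing with left translations, we make it extend $\vartheta$.

Otherwise all proper subsets of $S$ are spherical, so $Q=Q'=W$. The group $W$ is then affine or a cocompact hyperbolic simplex group \cite[Section 6.9]{Da}. In the affine case, word length restricts to a norm on the translation lattice, and every cone is the corresponding normed space. In the hyperbolic case all cones are isometric by \cite{DP}. Choose an isometry of cones fixing $[1]$. There are exactly $\cc$ cosets of $W$ over each point of either cone, so it lifts to a bijection $W_\om/W\to W_{\om'}/W$ matching the trivial cosets. Choose representatives, using $1$ for the trivial cosets, and define $\varphi$ as before.
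\end{proof}

\subsection{Adjoining parabolic subgroups}
Now let $W$ be arbitrary. Let $\calJ$ be a family of irreducible non-spherical subsets of $S$, closed under taking irreducible non-spherical subsets. A \emph{syllable} is an element $s\in S$, of type $\{s\}$, or an element of $(W_J)_\om$ with $J\in\calJ$, of type $J$. Let $\Gamma\le W_\om$ be the group generated by the syllables. By (C1):
\begin{itemize}
\item each $g\in\Gamma$ is a product of syllables whose lengths add up to $|g|$;
\item $\Gamma_K=\Gamma\cap\st W_K$ is generated by the syllables with type contained in $K$.
\end{itemize}

Let $J\notin\calJ$ be irreducible and non-spherical, and suppose that all its proper irreducible non-spherical subsets are in $\calJ$. Set
$$Q=\Gamma_J,\qquad C=\Gamma_{J^\perp},\qquad H=(W_J)_\om\times C,\qquad \Gamma^+=\langle\Gamma,H\rangle .$$
Then $Q$ is the group of the previous subsection for $W_J$, and $\Gamma^+$ is the group associated with $\calJ\cup\{J\}$. Also $\Gamma\cap H=\Gamma_{J\cup J^\perp}=Q\times C$.

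\begin{lemma}\label{amalgam:lem}
$\Gamma^+=\Gamma*_{Q\times C}H$.
\end{lemma}

\begin{proof}
For a $J$-residue $R$ of $\st W$ that meets $W_\om$, and for $x\in W_\om$, let $\pi_R(x)$ be the coset $\proj_R(x)Q$. Call two $J$-residues \emph{parallel} if they lie in the same $(J\cup J^\perp)$-residue. No type of syllable contains $J$, and neither does $J^\perp$. By (C2), $\pi_R$ is therefore constant on the cosets of $\Gamma$, on the cosets of $(W_{J^\perp})_\om$, and on the $J$-residues not parallel to $R$.

Consider $g=\gamma_0h_1\gamma_1\cdots h_n\gamma_n$ with $n\ge1$, $\gamma_i\in\Gamma$, $h_i\in H\setminus(Q\times C)$, and $\gamma_i\notin Q\times C$ for $0<i<n$. We have to show that $g\ne1$. Set $x_i=\gamma_0h_1\cdots\gamma_{i-1}$, $y_i=x_ih_i$ and $R_i=x_i\st W_J$. Writing $h_i=pc$ with $p\in(W_J)_\om\setminus Q$ and $c\in C$, we have $\proj_{R_i}(y_i)=x_ip$. So $\pi_{R_i}(x_i)\ne\pi_{R_i}(y_i)$.

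We claim that no two of the $R_i$ are parallel. Otherwise choose a parallel pair $R_i,R_j$ with $j-i>0$ minimal. Then $x_j=y_ipc$ with $p\in(W_J)_\om$ and $c\in(W_{J^\perp})_\om$. If $j=i+1$, this gives $\gamma_i\in Q\times C$, which is excluded. If $j>i+1$, then $R=R_{i+1}$ is parallel to none of $R_i,R_{i+2},\dots,R_{j-1}$. Along the given product from $y_i$ to $x_j$, the value of $\pi_R$ thus changes exactly once. But $\pi_R(y_i)=\pi_R(y_ip)=\pi_R(y_ipc)$, since $y_i\st W_J$ is parallel to $R_i$ and hence not to $R$. This contradiction proves the claim.

It follows that $\pi_{R_1}$ changes exactly once along the whole product, so $g\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cox:thm}]
Fix two scales. For a bijection $\theta:\Gamma\to\Gamma'$ write $\theta_g(a)=\theta(g)^{-1}\theta(ga)$, so that $\theta_g(ab)=\theta_g(a)\theta_{ga}(b)$. Call $\theta$ \emph{admissible} if, for all $g\in\Gamma$:
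\begin{itemize}
\item[(A1)] $\theta_g(s)=s$ for $s\in S$;
\item[(A2)] for $K\in\calJ$, $\theta_g$ restricts to a bijection $(W_K)_\om\to(W_K)_{\om'}$ preserving $\|\cdot\|$;
\item[(A3)] $\theta_{gb}(a)=\theta_g(a)$ whenever $a,b$ are syllables of types $K,K'$ with $K'\subseteq K^\perp$.
\end{itemize}
If $\theta$ is admissible then so is each $\theta_g$, and $\theta_g(\Gamma_K)=\Gamma'_K$ for every $K\subseteq S$. Writing elements as products of syllables whose lengths add up, we see that $\theta$ and $\theta^{-1}$ are $1$-Lipschitz. So $\theta$ is an isometry.

For $\calJ=\emptyset$ the identity of $W$ is admissible. When $\calJ$ contains all irreducible non-spherical subsets, $\Gamma=W_\om$. Hence it is enough to extend an admissible $\theta$ to an admissible $\theta^+:\Gamma^+\to(\Gamma^+)'$.

By (A3) and induction on the number of syllables, every admissible $\vartheta$ with $\vartheta(1)=1$ satisfies
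$$\vartheta(qc)=\vartheta(q)\vartheta(c)\qquad(q\in Q,\ c\in C).\eqno(*)$$
Consider the Bass--Serre trees given by Lemma~\ref{amalgam:lem} at the two scales. The vertices are the cosets of $\Gamma$ and of $H$, and the edges are the cosets of $Q\times C$. We define $\theta^+$ moving outwards from the vertex $\Gamma$, where it equals $\theta$.

Suppose that $\theta^+$ is defined on a coset $g\Gamma$ by $g\gamma\mapsto g'\vartheta(\gamma)$, with $\vartheta$ admissible and $\vartheta(1)=1$. Such an expression is then available for every representative $g$ of the coset. By $(*)$, $\theta^+$ matches the edges at $g\Gamma$ bijectively with those at $g'\Gamma'$. Let $g(Q\times C)$ be an outgoing edge. Take the extension $\varphi:(W_J)_\om\to(W_J)_{\om'}$ of $\vartheta|_Q$ from Corollary~\ref{coxext:cor}, and define $\theta^+$ on $gH$ by
$$\theta^+(gpc)=g'\varphi(p)\vartheta(c)\qquad(p\in(W_J)_\om,\ c\in C).$$
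This agrees with the previous definition on $g(Q\times C)$, and it matches the edges at $gH$ bijectively with those at $g'H'$. The other neighbours of $gH$ are the cosets $gp\Gamma$, where $p\notin Q$ is one of the representatives given by the corollary. On $gp\Gamma$ set
$$\theta^+(gp\gamma)=g'\varphi(p)\vartheta(\gamma).$$
By $(*)$ and the property of $p$, the two formulas agree on $gp(Q\times C)$. So the construction continues. It yields an isomorphism of trees, and hence a bijection $\theta^+$.

The instances of (A1)--(A3) that do not involve the type $J$ take place inside one coset of $\Gamma$, so they hold. Those that involve $J$ take place inside one coset of $H$. They hold because $\theta^+$ is a product map there and $\varphi$ is an isometry.
\end{proof}

\section{Acylindrical splittings}

\subsection{Flats}
To glue maps between cones of vertex groups, we need to control them on the edge spaces. In this subsection $G$ is finitely generated and torsion-free, and all its finitely generated abelian subgroups are undistorted. The letters $E,E',D$ denote such subgroups.

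The cone of $E$ is canonically $E_\R=E\otimes\R$, at every scale. For $v\in E_\R$ we write $[v]$ for the corresponding point of $C(G,\om)$. The elements of $E_\om$ act on these points by translations, and all translations occur.

\begin{defn}
Let $\calE$ be a finite family of such subgroups, with repetitions allowed. An \emph{$\calE$-map} is a bilipschitz homeomorphism $f:C(G,\om)\to C(G,\om')$, together with a bijection $G_\om/E_\om\to G_{\om'}/E_{\om'}$ for each $E\in\calE$, such that corresponding cosets have representatives $g,g'$ with $f(g[v])=g'[v]$ for all $v\in E_\R$.
\end{defn}

\begin{lemma}\label{sub:lem}
If $D$ is conjugate into some $E\in\calE$, every $\calE$-map can be made into an $(\calE\cup\{D\})$-map.
\end{lemma}

\begin{proof}
If $D=cEc^{-1}$ with $c\in G$, identify $gD_\om$ with $gcE_\om$. So we may assume $D\le E$. The natural homomorphism $E_\om/D_\om\to E_\R/D_\R$ is onto. Its kernel has cardinality $|E:D|$ if this index is finite and $\cc$ otherwise, at every scale. Hence there is a bijection $E_\om/D_\om\to E_{\om'}/D_{\om'}$ over $E_\R/D_\R$. Use it inside each pair of corresponding cosets of $E$.
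\end{proof}

\begin{defn}
A \emph{flat subgroup} is a subgroup $A=kEk^{-1}$ of $\st G$, with $k\in G^0_\om$. Its \emph{support} is $|A|=k[E_\om]$.
\end{defn}

If $a_1,\dots,a_r$ is a basis of $A$, then $|A|=\{[a_1^{n_1}\cdots a_r^{n_r}]:n_i\in O(\nu)\}$. So the support depends only on $A$. Subgroups of flat subgroups are flat.

\begin{defn}
Let $\calC$ be the class of groups $G$ as above such that:
\begin{itemize}
\item[(U)] there is an $\calE$-map for every $\calE$ and every pair of scales;
\item[(L)] at every scale, $|A|\cap|A'|=|A\cap A'|$ for all flat subgroups $A,A'$.
\end{itemize}
\end{defn}

For two subgroups of one flat subgroup, the equality in (L) is linear algebra. It follows that if it holds for $A,A'$, then it holds for all $A_0\le A$ and $A_0'\le A'$, because
$$|A_0|\cap|A_0'|=|A_0|\cap|A\cap A'|\cap|A_0'|=|A_0\cap A'|\cap|A_0'|=|A_0\cap A_0'|.$$

The trivial group is in $\calC$. To prove Theorem~\ref{comb:thm}, we show that $\calC$ is closed under its four operations.

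\begin{prop}\label{three:prop}
$\calC$ is closed under operations (1), (2) and (3).
\end{prop}

\begin{proof}
(1) Each finitely generated abelian subgroup of $H\times\Z$ lies in some $E\times\Z$, so it is undistorted. For (U), multiply a suitable map for $H$ by the identity of $\R$ and use Lemma~\ref{sub:lem}. Property (L) holds for the flat subgroups $A\times\Z$, and hence for all flat subgroups.

(2) Let $N\in\calC$ have finite index in $G$. The two groups have the same cones, and abelian subgroups remain undistorted. Let $c$ run over representatives of $N\backslash G/E$, and set $E_c=N\cap cEc^{-1}$. The maps $n\mapsto ncE_\om$ identify $\bigsqcup_cN_\om/(E_c)_\om$ with $G_\om/E_\om$. So a map for $N$ and the groups $E_c$ is a map for $G$ and $E$. For (L), if $A$ is a flat subgroup for $G$, then $A\cap\st N$ is a flat subgroup for $N$ with the same support.

(3) We may assume that $G$ is not cyclic and that the peripheral subgroups $H_i$ are non-trivial and proper. They are undistorted \cite{DS}. Each non-trivial $E$ is conjugate into some $H_i$, or lies in a maximal cyclic subgroup that can be added to the peripheral family \cite[Corollary 1.7]{Os}. Thus $E$ is undistorted. Given finitely many such $E$, we may also assume that the peripheral family is non-empty and that each of them lies in some $H_i\in\calC$.

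By the characterization of relative hyperbolicity in \cite{DS}, the groups $(H_i)_\om$ form a grading. Applying Theorem~\ref{ext:thm} to maps given by (U) for the $H_i$ proves (U) for $G$. If the supports of two flat subgroups share a point other than $[1]$, they belong to the same coset of the same $(H_i)_\om$. Then (L) for $H_i$ applies.
\end{proof}

\subsection{The tree-graded structure}
Let $G$ be as in operation (4), with vertex groups in $\calC$ and Bass--Serre tree $T$. Acylindricity means that, for some $\kappa\ge2$, only the identity fixes a segment with $\kappa$ edges. If $G$ fixes a vertex there is nothing to prove, and if $G$ is free then Proposition~\ref{three:prop} applies. So we assume that $G$ is not cyclic, contains a loxodromic element, and has an infinite vertex group.

Choose representatives $\bar c$ for the orbits of vertices and edges, and let $o$ be one of the chosen vertices. For a cell $c=g\bar c$, set $X_c=gG_{\bar c}$. There is a constant $R$ with the following standard properties.
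\begin{itemize}
\item $X_e$ lies in the $R$-neighbourhood of $X_v$ when $v$ is an endpoint of $e$.
\item If $e_1,\dots,e_n$ are the edges of $[v,w]$, every path from $X_v$ to $X_w$ passes within $R$ of $X_{e_1},\dots,X_{e_n}$, in this order.
\end{itemize}
A path between two points of $X_v$ can have its excursions replaced by paths in edge spaces. Since the edge groups are undistorted, so are the vertex groups.

The stabilizer of the axis of a loxodromic element acts faithfully on the axis and is torsion-free, so it is infinite cyclic. We call such subgroups \emph{axial}. If the axes of two loxodromic elements share a long enough segment, depending on their translation lengths, then their commutator is trivial and the axes coincide. A finitely generated abelian subgroup fixes a vertex or lies in an axial subgroup. In both cases it is undistorted.

Fix a scale and let $T_\om=G_\om\cdot T\subseteq\st T$. For a cell $c=g\bar c$ of $T_\om$, with $g\in G_\om$, set $C_c=g[(G_{\bar c})_\om]$. If $v,w\in T_\om$, then the internal segment $[v,w]$ lies in $T_\om$, and each point of $C_v\cap C_w$ lies in $C_e$ for every edge $e$ of $[v,w]$. As a graph, $T_\om$ is a forest. Let $T^0_\om$ be the component containing $T$. Its stabilizer is
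$$\Gamma=\{g\in G_\om: d(o,go)\text{ is finite}\},$$
and $[\Gamma]$ is the union of the $C_v$ with $v\in T_\om^0$. Let $P$ be the closure of $[\Gamma]$.

A flat subgroup is \emph{carried} by the vertex $v$ if it equals $kEk^{-1}$ with $k\in G_\om^0$, $k\bar v=v$ and $E\le G_{\bar v}$. Since the vertex groups are undistorted and satisfy (L), the equality in (L) holds for two flat subgroups carried by the same vertex.

\begin{lemma}\label{chain:lem}
Let $e_1,\dots,e_n$ be a segment in $T_\om$ from $v_0$ to $v_n$, with $[1]\in C_{e_i}$ for all $i$. Let $A$ be carried by $v_0$. Then there is $A_n\le A$, carried by $v_n$ and fixing every $e_i$, such that $|A_n|=|A|\cap C_{e_1}\cap\dots\cap C_{e_n}$.
\end{lemma}

\begin{proof}
Write $e_i=k_i\bar e_i$ with $k_i\in G^0_\om$. The flat subgroup $B_i=k_iG_{\bar e_i}k_i^{-1}$ fixes $e_i$ and has support $C_{e_i}$. All its subgroups are carried by both endpoints of $e_i$. Set $A_0=A$ and $A_i=A_{i-1}\cap B_i$. By induction, $A_{i-1}$ and $B_i$ are carried by a common vertex, so $|A_i|=|A_{i-1}|\cap C_{e_i}$.
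\end{proof}

\begin{lemma}\label{linear:lem}
There is $\Lambda$ such that, for every segment $e_1,\dots,e_\kappa$ in $T_\om$, all $x,y\in C_{e_1}$ and all $x',y'\in C_{e_\kappa}$,
$$d(x,y)\le\Lambda\big(d(x,x')+d(y,y')\big).$$
\end{lemma}

\begin{proof}
First, $C_{e_1}\cap C_{e_\kappa}$ has at most one point, at every scale. Indeed, it is contained in every $C_{e_i}$, and after translating we may assume that it contains $[1]$. Apply Lemma~\ref{chain:lem} with $A=B_1$. The group $A_\kappa$ is trivial by acylindricity, so its support is a point.

It is now enough to prove $d(x,y)\le\Lambda(d(x,x')+d(y,y')+1)$ in $G$, for segments of $T$ and points $x,y\in X_{e_1}$, $x',y'\in X_{e_\kappa}$. If this fails for every $\Lambda=n$, translate the $n$-th counterexample so that $x_n=1$, and use the scaling factor $(d(x_n,y_n))_n$. At this scale $C_{e_1}\cap C_{e_\kappa}$ contains two points, a contradiction.
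\end{proof}

\begin{prop}\label{splitgrad:prop}
Let $Z_1,\dots,Z_r$, with $r\ge0$, be pairwise non-conjugate axial subgroups. Then $\Gamma,(Z_1)_\om,\dots,(Z_r)_\om$ is a grading of $G_\om$.
\end{prop}

\begin{proof}
By our assumptions on $G$, these subgroups are proper and their images have more than one point. They are countable unions of internal sets.

\step{Step 1. Rays.}
Let $e_1,e_2,\dots$ be a ray in $T_\om$. Consider $g,h\in G_\om$ such that $[go,ho]$ contains all but finitely many $e_i$, and an internal path of length $O(\nu)$ from $g$ to $h$. The induced $1$-Lipschitz path $\gamma$ meets $C_{e_i}$, for large $i$, at a time $t_i$ that is monotone in $i$. So $\gamma(t_i)$ converges. If $\gamma'$ is another such path, possibly for other $g,h$, then Lemma~\ref{linear:lem} gives
$$d(\gamma(t_i),\gamma'(t_i'))\le\Lambda\big(|t_{i+\kappa-1}-t_i|+|t'_{i+\kappa-1}-t'_i|\big)\longrightarrow0 .$$
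Thus the limit $z$ depends only on the ray. It lies on every path from $[g]$ to $[h]$, for all such $g,h$.

\step{Step 2. The translates of $P$.}
If $g\notin\Gamma$, the segment $[o,go]$ begins with a ray in $T^0_\om$. For any $h_0\in\Gamma$ and $h_1\in g\Gamma$, the segment $[h_0o,h_1o]$ contains all but finitely many edges of this ray. Its limit point lies in $P$, which proves (G1).

For (G2), let $[g]\ne[h]$ and take an internal geodesic from $g$ to $h$. It visits the edge spaces along $[go,ho]$ in order. Choose a vertex $u\in[go,ho]$ such that those before $u$ are visited in the first half of the geodesic, and those after $u$ in the second half. Let $P_u$ be the translate of $P$ given by the component of $u$. If $[g]\notin P_u$, then $[u,go]$ begins with a ray. Its limit point lies in $P_u$ and on the first half of the geodesic, so it differs from $[g]$ and $[h]$, and it separates them. The case $[h]\notin P_u$ is symmetric. So Lemma~\ref{crit:lem} applies.

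\step{Step 3. The lines.}
The orbit map $G\to T$ induces a Lipschitz map from $C(G,\om)$ to a cone of $T$. It is constant on each translate of $P$ and injective on each line $g[(Z_i)_\om]$. Hence such a line meets each translate of $P$ at most once, and it is a geodesic by Lemma~\ref{DS:lem}(4).

If $g[(Z_i)_\om]$ and $h[(Z_j)_\om]$ share two points, the corresponding axes in $\st T$ share a segment of infinite length, so they coincide. By transfer, $i=j$ and $g^{-1}h\in(Z_i)_\om$. The lines can therefore be added to the family of pieces.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{comb:thm}]
It remains to verify (U) and (L) for the group $G$ of the previous subsection.

\step{Step 1. A map between the model pieces.}
Fix $\calE$ and two scales. By Lemma~\ref{sub:lem}, we may assume that each member of $\calE$ either lies in some $G_{\bar v}$ or is one of the pairwise non-conjugate axial subgroups $Z_1,\dots,Z_r$. For each $\bar v$, choose representatives $\epsilon$ of the $G_{\bar v}$-orbits of edges at $\bar v$. Let $\calE_{\bar v}$ consist of the groups $G_\epsilon$ and the members of $\calE$ contained in $G_{\bar v}$. Fix an $\calE_{\bar v}$-map $\varphi_{\bar v}$ for $G_{\bar v}$. There is $K$ such that all these maps are $K$-bilipschitz for the metrics restricted from the cones of $G$.

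The edges of $T_\om$ at $\bar v$ are parametrized by $\bigsqcup_\epsilon(G_{\bar v})_\om/(G_\epsilon)_\om$. We construct an isomorphism $T^0_\om\to T^0_{\om'}$ and maps $f_v$ on the sets $C_v$, moving outwards from $o$. Corresponding vertices will have the form $v=g\bar v$ and $v'=g'\bar v$, with $f_v=g'\varphi_{\bar v}g^{-1}$. Their incident edges will be matched by the coset bijections of $\varphi_{\bar v}$. We begin with $g=g'=1$ at $o$.

Suppose that the edges $e,e'$ have been matched, and let $v,v'$ be their new endpoints. Multiplying representatives on the right by an element of $G$, we can write $e=g_1\epsilon$, $v=g_1\bar v$, $e'=g'_1\epsilon$ and $v'=g_1'\bar v$, in such a way that the map already defined on $C_e$ is $g_1[w]\mapsto g_1'[w]$ for $w\in(G_\epsilon)_\R$. Take representatives $h,h'$ of a pair of corresponding cosets of $G_\epsilon$, with $\varphi_{\bar v}(h[w])=h'[w]$. Set $g=g_1h^{-1}$ and $g'=g_1'h'^{-1}$. Then $f_v=g'\varphi_{\bar v}g^{-1}$ extends the given map on $C_e$, and its bijection of edges matches $e$ with $e'$. This completes the construction.

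Let $x\in C_v$ and $y\in C_w$, with $v,w\in T^0_\om$. A geodesic from $x$ to $y$ induced by an internal one meets the finitely many $C_e$, $e\subseteq[v,w]$, in order. Summing over the resulting subsegments gives $d(f_v(x),f_w(y))\le Kd(x,y)$. The same argument applies to the inverses. So the $f_v$ combine to a $K$-bilipschitz bijection $[\Gamma]\to[\Gamma']$, which extends to $f_0:P\to P'$.

\step{Step 2. Property (U).}
Apply Theorem~\ref{ext:thm} to the gradings of Proposition~\ref{splitgrad:prop}, using $f_0$ and the identity maps of the $(Z_i)_\R$. The resulting $f$ has the required form on the cosets of the $Z_i$. It also matches the vertices of $T_\om$ and $T_{\om'}$ bijectively, preserving orbits, and has the form $g'\varphi_{\bar v}g^{-1}$ on each vertex space. If $E\in\calE$ lies in $G_{\bar v}$, each coset of $E_\om$ lies in a unique coset of $(G_{\bar v})_\om$, that is, over a unique vertex. So the bijections belonging to $\varphi_{\bar v}$ make $f$ an $\calE$-map.

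\step{Step 3. Property (L).}
Let $A,A'$ be flat subgroups and let $y\in|A|\cap|A'|$, $y\ne[1]$. If one of them is loxodromic, its support is a line that we may take to be a piece in Proposition~\ref{splitgrad:prop}. We may arrange that the other support lies in a piece too, and it must be the same one. Then $A$ and $A'$ lie in one flat subgroup $kZ_ik^{-1}$, and we are done.

Otherwise $A$ and $A'$ are carried by vertices $v_0$ and $v$. Both $[1]$ and $y$ lie in $C_e$ for every edge $e$ of $[v_0,v]$. By Lemma~\ref{linear:lem}, this segment has a finite number $n$ of edges. The group $A_n\le A$ of Lemma~\ref{chain:lem} is carried by $v$, and $y\in|A_n|$. Hence $y\in|A_n\cap A'|\subseteq|A\cap A'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fbc:thm}]
We show that $G=F\rtimes\langle t\rangle$ belongs to the class of Theorem~\ref{comb:thm}.

First, every abelian subgroup $E\not\subseteq F$ is undistorted. If $E$ is cyclic, this follows from the map $G\to\Z$. Otherwise $E=\langle c\rangle\times\langle u\rangle$ with $1\ne c\in F$ and $u\notin F$. Let $r:F\to\langle c\rangle$ be a closest point projection. Conjugation by $u$ is a quasi-isometry of $F$ that fixes $\langle c\rangle$ pointwise, so $r(u^{-1}hu)$ is uniformly close to $r(h)$. Hence $u^kh\mapsto u^kr(h)$ is a Lipschitz retraction of the finite index subgroup $F\rtimes\langle u\rangle$ onto $E$. (This is Mitra's retraction \cite{Mi}.)

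Suppose that the monodromy grows polynomially, of degree $d$. We argue by induction on $d$. By operation (2) we may pass to a power and assume that the monodromy is unipotent \cite{BFH}. The following splittings come from \cite{Ma,AM}; see \cite[Sections 3--5]{KV} for these statements, including acylindricity.
\begin{itemize}
\item If $d=0$, then $G\cong F\times\Z$.
\item If $d=1$, then $G$ has an acylindrical splitting with edge groups $\Z^2$ and vertex groups $F_v\times\Z$, where $F_v$ is finitely generated and free.
\item If $d\ge2$, then $G$ has an acylindrical splitting whose edge groups are infinite cyclic and not contained in $F$. Its vertex groups are free-by-cyclic with monodromy of polynomial growth of degree less than $d$.
\end{itemize}
Free groups are in the class by (3), and the edge groups are undistorted by the previous paragraph. So operations (1) and (4) complete the induction.

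In general, $G$ is hyperbolic relative to finitely many free-by-cyclic subgroups with polynomially growing monodromy \cite{DL,Gh}. Operation (3) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{graph:cor}]
Each piece of the manifold has fundamental group $H\times\Z^d$, where $H$ is torsion-free and hyperbolic relative to free abelian subgroups. These groups are in the class by (1) and (3). The edge groups are free abelian. In the irreducible case the splitting is acylindrical and the edge groups are undistorted \cite[Chapters 6 and 7]{FLS}, so (4) applies.
\end{proof}

\end{document}
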